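\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\inv}{^{-1}}

\title{Orbifolds, diffeologies, and germs of transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iglesias, Karshon, and Zadka that
Satake's V-manifolds are the same as Hausdorff reflection-free diffeological
orbifolds. The germs of transitions between two charts form a covering space
over each side of the overlap. This yields Satake's injections in one step.
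The global lifting of diffeomorphisms of finite quotients and the comparison
with Haefliger's definition also follow.
\end{abstract}

\maketitle

\section{Introduction}

Near each of its points, an orbifold looks like the orbit space of a finite
group of linear maps. There are several ways to say how these local pictures
fit together. Satake \cite{Satake} asks for embeddings between charts,
Haefliger asks for local changes of charts, and Iglesias, Karshon, and Zadka
\cite{IKZ} ask only for a diffeology.

The main theorem of \cite{IKZ}, Theorem~39 there, says that the first and the
last of these notions agree, once Satake's conventions on separation and
reflections are taken into account. We reprove it as Theorem~\ref{main}.
Beyond calculus and point-set topology, the proof uses only the elementary
theory of covering spaces. As in \cite{IKZ}, paracompactness is not assumed.

The difficulty is global. Whenever the image of one chart lies in the image of
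another, Satake requires an embedding of the \emph{whole} first chart in the
second, whereas a diffeology provides only local lifts. In \cite{IKZ} the gap
is closed by Lemmas 19--23. A lift is extended over larger and larger balls,
it is shown to be one to one by a study of the sets on which it agrees with
its translates, and its image is found by a properness argument.

After setting up charts in Section~\ref{sec:orbifolds}, we replace these three
arguments by one in Section~\ref{sec:lifting}. The space of germs of
transitions between two charts has a source projection and a target projection.
The first is a covering map, and hence so is the second, because germs can be
inverted. When the source chart is linear, the first covering is trivial, so
each of its sheets defines a map on the whole chart. That map is a covering
because the target projection is, and it has degree one because the origin is
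alone in its orbit. See Proposition~\ref{injection}.

Section~\ref{sec:V} contains Satake's definitions. In Section~\ref{sec:main}
we prove the theorem by comparing every defining family with one canonical
family. The invariance of structure groups, which \cite{IKZ} establishes on
the way, is not needed. Section~\ref{sec:Haefliger} treats Haefliger's
definition.

Several ingredients are known, and are proved here only for completeness.
Lemma~\ref{linearize} is Bochner's averaging argument \cite{Bochner}.
Versions of Lemma~\ref{rigid} appear in \cite[Appendix]{MP1} and
\cite[Lemma~17]{IKZ}. Our proofs of Lemmas~\ref{rigid} and~\ref{local} follow
the short arguments of Iglesias-Zemmour and Prato \cite{IP} and of Karshon and
Miyamoto \cite{KM}; those papers compare diffeologies with groupoids, for
which local lifts suffice. The use of a family of small linear charts as an
intermediary, including the last case in the proof of Theorem~\ref{main}, is
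taken from \cite{IKZ}.

Spaces of germs of changes of charts go back to Haefliger, and spaces with two
principal projections are familiar from Morita equivalence; see
\cite[Chapter~5]{MM}. Global lifts are obtained by monodromy in
\cite[Section~3]{HMS}, for quotients of Lie groups, and from Thurston's
universal orbifold covering in \cite[Section~2]{Lange}, for Riemannian
quotients. What we add is the direct passage from the two projections to
Satake's injections. It is sometimes stated that a simply connected chart
embeds in every compatible chart that contains its image
\cite[Remark~1.1.1(iii)]{MP2}. This would be a shortcut, but it is false in
that generality; see Example~\ref{counter}.

\section{Diffeological orbifolds and their charts}
\label{sec:orbifolds}

A \emph{diffeology} on a set $X$ is a collection of maps from open subsets of
Euclidean spaces to $X$, called \emph{plots}, which contains the constant
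maps, is closed under precomposition with smooth maps, and contains every map
that is locally a plot. A \emph{diffeomorphism} is a bijection that takes
plots to plots in both directions. A subset of $X$ is open in the
\emph{D-topology} if its preimage under every plot is open; topological terms
applied to $X$ refer to this topology. The plots of a subset of $X$ are the
plots of $X$ with values in it. If a group $G$ acts on an open set
$U\subset\R^n$, the plots of $U/G$ are the maps that locally lift to smooth
maps into $U$.

\begin{definition}[\cite{IKZ}]
A diffeological space is a \emph{diffeological orbifold} if each point has an
open neighborhood diffeomorphic to an open subset of $\R^n/\Gamma$, for some
$n$ and some finite subgroup $\Gamma\subset\GL_n(\R)$. It is
\emph{reflection-free} if the groups can be chosen to have no element whose
fixed subspace is a hyperplane.
\end{definition}

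\begin{definition}
A \emph{chart} of a diffeological space $X$ is a triple $(U,G,\varphi)$, with
$U\subset\R^n$ nonempty, open, and connected, $G$ a finite group of
diffeomorphisms of $U$, and $\varphi\colon U\to X$ a plot, such that
\begin{enumerate}
\item[(C1)] $\varphi(u)=\varphi(u')$ if and only if $u'\in Gu$;
\item[(C2)] if $p$ is a plot and $p(r)=\varphi(u)$, then
$p=\varphi\circ q$ near $r$ for some smooth map $q$ with $q(r)=u$.
\end{enumerate}
The chart is \emph{linear} if $U=\R^n$ and $G\subset\GL_n(\R)$. It is
\emph{reflection-free} if the fixed set of each $g\ne1$ in $G$ has codimension
at least two.
\end{definition}

These conditions say exactly that $\varphi$ induces a diffeomorphism from
$U/G$ onto an open subset of $X$; the normalization $q(r)=u$ can always be
arranged by composing a lift with an element of $G$. We note two consequences
of (C2). First, $\varphi$ is an open map, so it induces a homeomorphism from
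$U/G$ onto its image. Second, any family of charts that covers $X$
\emph{generates} the diffeology: the plots are precisely the maps that are
locally of the form $\varphi\circ q$, with $\varphi$ in the family and $q$
smooth.

\begin{lemma}\label{linearize}
Let $G$ be a finite group of diffeomorphisms of an open set $U\subset\R^n$.
Let $u\in U$ have stabilizer $G_u$, and let $N\subset U$ be a neighborhood of
$u$. There is a smooth open embedding $e\colon\R^n\to N$ with $e(0)=u$ such
that
\[
 g\circ e=e\circ d_ug\quad(g\in G_u),\qquad
 g(e(\R^n))\cap e(\R^n)=\varnothing\quad(g\notin G_u).
\]
\end{lemma}

\begin{proof}
The map $A(x)=|G_u|\inv\sum_{g\in G_u}(d_ug)\inv(g(x)-u)$ satisfies $A(u)=0$,
$d_uA=I$, and $A\circ g=d_ug\circ A$ for $g\in G_u$. Choose an open
neighborhood $N'\subset N$ of $u$ on which $A$ is an open embedding and which
misses $gN'$ for all $g\notin G_u$. Intersecting its $G_u$-translates, we may
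take $N'$ to be $G_u$-invariant. The set $A(N')$ contains a ball about $0$ for
an inner product invariant under the maps $d_ug$. Radial rescaling gives an
equivariant diffeomorphism $\rho$ from $\R^n$ onto this ball. Put
$e=(A|_{N'})\inv\circ\rho$.
\end{proof}

\begin{lemma}\label{basis}
A diffeological space is a diffeological orbifold if and only if it is covered
by charts, and then the images of its linear charts form a basis of its
topology. The same holds with orbifolds and charts required to be
reflection-free.
\end{lemma}

\begin{proof}
Under either hypothesis, each point has the form $\varphi(u)$ for a triple
$(U,G,\varphi)$ that is a chart, except that $U$ may be disconnected. Given an
open neighborhood $O$ of $\varphi(u)$, apply Lemma~\ref{linearize} with
$N=\varphi\inv(O)$. Then
\[
 \bigl(\R^n,\ \{d_ug\mid g\in G_u\},\ \varphi\circ e\bigr)
\]
is a linear chart whose image contains $\varphi(u)$ and lies in $O$. Indeed,
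(C1) follows from the two properties of $e$, and (C2) follows by composing
lifts with $e\inv$. The map $e$ carries the fixed set of $d_ug$ onto an open
part of the fixed set of $g$, so the new chart is reflection-free if the
original triple is. Finally, a space covered by (reflection-free) linear
charts is a (reflection-free) diffeological orbifold by definition.
\end{proof}

\section{Lifting by germs of transitions}
\label{sec:lifting}

A \emph{transition} from $(U,G,\varphi)$ to $(V,H,\psi)$ is a diffeomorphism
$\lambda$ from an open subset of $U$ onto an open subset of $V$ such that
$\psi\circ\lambda=\varphi$ on its domain. An \emph{injection} is a transition
whose domain is all of $U$. The groups in this section may contain
reflections, and the spaces need not be Hausdorff.

\begin{lemma}\label{rigid}
Let $G$ be a finite group of diffeomorphisms of a connected open set
$U\subset\R^n$, and let $O\subset U$ be nonempty, open, and connected. If
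$f\colon O\to U$ is smooth and $f(x)\in Gx$ for all $x$, then $f=g|_O$ for
exactly one $g\in G$.
\end{lemma}

\begin{proof}
Write $j_xf=(f(x),d_xf)$. If $g,g'\in G$ and $j_xg=j_xg'$, then $g\inv g'$ is
the identity near $x$, by Lemma~\ref{linearize}. So the set of such $x$ is
open and closed in $U$, and is therefore empty when $g\ne g'$. Hence the
closed subsets $O_g=\{x\in O\mid j_xf=j_xg\}$ of $O$ are pairwise disjoint.

The finitely many closed sets $\{f=g\}$ cover $O$, so the union of their
interiors is dense in $O$. This union lies in the closed set $\bigcup_gO_g$,
which is thus all of $O$. By connectedness, $O=O_g$ for exactly one $g$.
\end{proof}

Fix two charts $(U,G,\varphi)$ and $(V,H,\psi)$ of a diffeological space.

\begin{lemma}\label{local}
If $\varphi(u)=\psi(v)$, then some transition takes $u$ to $v$.
\end{lemma}

\begin{proof}
By (C2) there are smooth maps $\lambda$ near $u$ and $\mu$ near $v$ with
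$\lambda(u)=v$, $\mu(v)=u$, $\psi\circ\lambda=\varphi$, and
$\varphi\circ\mu=\psi$. By (C1) and Lemma~\ref{rigid}, $\mu\circ\lambda$
agrees with an element of $G$ near $u$, and $\lambda\circ\mu$ agrees with an
element of $H$ near $v$. So $d_u\lambda$ is bijective, and $\lambda$ restricts
to a transition.
\end{proof}

Let $E$ be the set of germs of transitions from the first chart to the second.
For a transition $\lambda$, let $[\lambda]\subset E$ be the set of its germs
at all points of its domain. Give $E$ the usual sheaf topology, which has the
sets $[\lambda]$ as a basis. The germ of $\lambda$ at $x$ has \emph{source}
$x$ and \emph{target} $\lambda(x)$.

\begin{lemma}\label{covering}
The source and target maps
\[
 s\colon E\to\varphi\inv(\psi(V)),\qquad t\colon E\to\psi\inv(\varphi(U))
\]
are surjective covering maps.
\end{lemma}

\begin{proof}
By Lemma~\ref{local}, each point of $\varphi\inv(\psi(V))$ lies in the domain
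$O$ of a transition $\lambda$. Let $\mu$ be any transition defined near a
point $x\in O$. By Lemma~\ref{rigid}, $\mu\circ\lambda\inv$ agrees near
$\lambda(x)$ with exactly one element of $H$. Therefore
\[
 s\inv(O)=\bigsqcup_{h\in H}\,[h\circ\lambda],
\]
and $s$ maps each of these open sets homeomorphically onto $O$. This proves
the claim for $s$. Inverting germs is a homeomorphism from $E$ to the space of
germs of transitions in the opposite direction, and it turns $t$ into the
source map. So the claim for $t$ follows.
\end{proof}

We use three standard facts about a covering map onto an open subset of $\R^n$
\cite[Section~1.3]{Hatcher}. Each component of the total space is a covering
space of a component of the base. A connected covering of $\R^n$ is a
homeomorphism. Over a connected base, all fibers have the same cardinality.

\begin{proposition}\label{injection}
Let $(\R^n,G,\varphi)$ be a linear chart, and let $(V,H,\psi)$ be any chart
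with $\varphi(\R^n)\subset\psi(V)$. Then every component $C$ of
$\psi\inv(\varphi(\R^n))$ is the image of an injection $\R^n\to V$.
\end{proposition}

\begin{proof}
By Lemma~\ref{covering}, some component $E_0$ of $E$ covers $C$ by $t$. It
also covers $\R^n$ by $s$, so $s|_{E_0}$ is a homeomorphism. Thus
\[
 \lambda=t\circ(s|_{E_0})\inv\colon\R^n\to C
\]
is a covering map, and near each point it is a transition. If
$\lambda(x)=\lambda(0)$, then $\varphi(x)=\varphi(0)$, so $x\in G0=\{0\}$.
Hence $\lambda$ has one sheet, and it is an injection onto $C$.
\end{proof}

This is all that the main theorem requires. It also gives the global lifting
result \cite[Lemma~23]{IKZ}.

\begin{corollary}
Let $\Gamma\subset\GL_n(\R)$ and $\Gamma'\subset\GL_{n'}(\R)$ be finite
subgroups, let $U'\subset\R^{n'}$ be open and $\Gamma'$-invariant, and let
$f\colon\R^n/\Gamma\to U'/\Gamma'$ be a diffeomorphism. Then $f$ has a smooth
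lift $\R^n\to U'$. Every such lift is a diffeomorphism onto a component $C$ of
$U'$, and is equivariant for an isomorphism from $\Gamma$ onto the stabilizer
of $C$ in $\Gamma'$. This stabilizer is $\Gamma'$ itself when $U'$ is
connected.
\end{corollary}

\begin{proof}
Let $\pi,\pi'$ be the quotient maps. Proposition~\ref{injection}, applied to
the charts $(\R^n,\Gamma,f\circ\pi)$ and $(\R^{n'},\Gamma',\pi')$ of
$\R^{n'}/\Gamma'$, gives a lift $\lambda$ that is a diffeomorphism onto a
component of $U'$. If $\mu$ is any smooth lift, then $\mu\circ\lambda\inv$ is
the restriction of an element of $\Gamma'$, by Lemma~\ref{rigid}. So $\mu$ is
also a diffeomorphism onto a component $C$. For the isomorphism, apply
Lemma~\ref{rigid} to $\mu\gamma\mu\inv$ and $\mu\inv\gamma'\mu$, where
$\gamma\in\Gamma$ and where $\gamma'\in\Gamma'$ preserves $C$.
\end{proof}

\begin{example}\label{counter}
In Proposition~\ref{injection}, ``linear'' cannot be weakened to ``simply
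connected''. The matrices of positive determinant form an open subset of
$\R^9$ diffeomorphic to $\mathrm{SO}(3)\times\R^6$. Its universal cover
$S^3\times\R^6$ is diffeomorphic to the open subset
$U=(\R^4\smallsetminus\{0\})\times\R^5$ of $\R^9$. The covering projection
$\varphi\colon U\to\R^9$, with its deck group, is a simply connected
reflection-free chart of the manifold $\R^9$. An injection into the identity
chart would have to equal $\varphi$, which is two to one.
\end{example}

\section{Satake's V-manifolds}
\label{sec:V}

We use the definitions of \cite{Satake}, as presented in
\cite[Section~5]{IKZ}. Let $M$ be a Hausdorff space. A \emph{local
uniformizing system} is a triple $(U,G,\varphi)$ in which $U\subset\R^n$ is
nonempty, open, and connected, $G$ is a finite group of diffeomorphisms of $U$
whose nontrivial elements have fixed sets of codimension at least two, and
$\varphi\colon U\to M$ induces a homeomorphism from $U/G$ onto an open subset
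of $M$. Transitions and injections between such triples are defined as in
Section~\ref{sec:lifting}.

\begin{definition}
A \emph{defining family} on $M$ is a family of local uniformizing systems with
the following properties.
\begin{enumerate}
\item[(D1)] The images of the members cover $M$, and the intersection of any
two of these images is a union of images of members.
\item[(D2)] If $(U,G,\varphi)$ and $(V,H,\psi)$ are members and
$\varphi(U)\subset\psi(V)$, there is an injection from the first to the
second.
\end{enumerate}
Two defining families are \emph{directly equivalent} if some defining family
contains both. \emph{Equivalence} is the equivalence relation that this
generates. A \emph{V-manifold} is a Hausdorff space with an equivalence class
of defining families.
\end{definition}

\section{The diffeology of a V-manifold}
\label{sec:main}

Let $\F$ be a defining family on $M$. The maps that are locally of the form
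$\varphi\circ q$, with $(U,G,\varphi)\in\F$ and $q$ smooth, form a diffeology
on $M$, the one \emph{generated} by $\F$.

\begin{proposition}\label{natural}
\leavevmode
\begin{enumerate}
\item For the diffeology generated by $\F$, the members of $\F$ are charts,
and the D-topology is the given topology of $M$.
\item Equivalent defining families generate the same diffeology.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that any two members $(U,G,\varphi)$ and $(V,H,\psi)$ satisfy
\begin{equation}\label{compatible}\tag{$*$}
 \text{if $\varphi(u)=\psi(v)$, then some transition takes $u$ to $v$.}
\end{equation}
By (D1) and (D2), there are a member $(W,K,\chi)$, a point $w\in W$ with
$\chi(w)=\varphi(u)$, and injections $\alpha\colon W\to U$ and
$\beta\colon W\to V$. After composing with elements of $G$ and $H$, we have
$\alpha(w)=u$ and $\beta(w)=v$. Then $\beta\circ\alpha\inv$ is the required
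transition.

(1) Each member $(V,H,\psi)$ satisfies (C1) by definition. For (C2), let $p$
be a plot with $p(r)=\psi(v)$. Near $r$, write $p=\varphi\circ q$ with
$\varphi$ in $\F$. If $\lambda$ is a transition taking $q(r)$ to $v$, then
$p=\psi\circ(\lambda\circ q)$ near $r$, as required. Plots are continuous, so
open subsets of $M$ are D-open. Conversely, if $A$ is D-open, then each
$\varphi\inv(A)$ is open, so each $A\cap\varphi(U)$ is open in $M$, and hence
so is $A$.

(2) It is enough to consider defining families $\F\subset\F'$. By (1), the
members of $\F$ are charts for the diffeology generated by $\F'$. They cover
$M$, so they generate that diffeology.
\end{proof}

A V-manifold therefore has a \emph{natural diffeology}.

\begin{theorem}\label{main}
Passing to the natural diffeology is a bijection from the V-manifold
structures on a set to the diffeologies that make it a Hausdorff
reflection-free diffeological orbifold.
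\end{theorem}

\begin{proof}
By Proposition~\ref{natural} and Lemma~\ref{basis}, a V-manifold is a
Hausdorff reflection-free diffeological orbifold, and its diffeology
determines its topology.

Conversely, let $M$ be a Hausdorff reflection-free diffeological orbifold, and
let $\Lin$ be the family of all its reflection-free linear charts. These are
local uniformizing systems. Their images form a basis by Lemma~\ref{basis},
which gives (D1), and Proposition~\ref{injection} gives (D2). So $\Lin$ is a
defining family, and it generates the diffeology of $M$.

It remains to show that any defining family $\F$ that generates this
diffeology is equivalent to $\Lin$. Let $\Lin_\F\subset\Lin$ consist of the
charts whose image is contained in the image of some member of $\F$. Their
images still form a basis, so $\Lin_\F$ is a defining family. In view of the
inclusions
\[
 \F\ \subset\ \F\cup\Lin_\F\ \supset\ \Lin_\F\ \subset\ \Lin,
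\]
it suffices to check that $\F\cup\Lin_\F$ is a defining family. Its images
form a basis, so (D1) holds. Its members are charts of $M$, by
Proposition~\ref{natural}.

For (D2), take members $(U,G,\varphi)$ and $(V,H,\psi)$ with
$\varphi(U)\subset\psi(V)$. If the first is in $\Lin_\F$,
Proposition~\ref{injection} gives an injection. If both are in $\F$, there is
one by assumption. In the remaining case the first is in $\F$ and the second
is in $\Lin_\F$. Choose $(W,K,\chi)\in\F$ with $\psi(V)\subset\chi(W)$, and,
by (D2) for $\F$, an injection $\alpha\colon U\to W$. The connected set
$\alpha(U)$ lies in a component of $\chi\inv(\psi(V))$. By
Proposition~\ref{injection}, this component is the image of an injection
$\beta\colon V\to W$. Then $\beta\inv\circ\alpha\colon U\to V$ is an
injection.
\end{proof}

\section{Comparison with Haefliger's atlases}
\label{sec:Haefliger}

Haefliger's definition, quoted in \cite[Section~8]{IKZ}, can be put as
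follows. A \emph{Haefliger atlas} on a topological space $Q$ is a family of
triples $(U,G,\varphi)$, where $U$ is an open ball in a Euclidean space, $G$
is a finite group of diffeomorphisms of $U$, and $\varphi$ induces a
homeomorphism from $U/G$ onto an open subset of $Q$. The images must cover
$Q$, and any two members must satisfy \eqref{compatible}. Reflections are
allowed, and $Q$ need not be Hausdorff. We recover \cite[Theorem~46]{IKZ}.

\begin{theorem}
The diffeology generated by a Haefliger atlas makes $Q$ a diffeological
orbifold, and every diffeological orbifold is of this form. Two Haefliger
atlases generate the same diffeology exactly when their union is a Haefliger
atlas.
\end{theorem}

\begin{proof}
Once \eqref{compatible} was established, the proof of
Proposition~\ref{natural} used neither (D2), nor the Hausdorff property, nor
the absence of reflections, and from (D1) it used only that the images cover.
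So the members of a Haefliger atlas are charts of the generated diffeology,
and $Q$ is a diffeological orbifold by Lemma~\ref{basis}. Likewise, two
atlases whose union is an atlas generate the same diffeology. Conversely, any
two charts of one diffeology satisfy \eqref{compatible}, by Lemma~\ref{local}.
Hence the union of two atlases that generate the same diffeology is an atlas.
For the same reason, the linear charts of a diffeological orbifold, with
$\R^n$ identified with a ball, form a Haefliger atlas, and this atlas
generates the given diffeology.
\end{proof}

\end{document}
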